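\documentclass[a4paper,10pt,pre,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Local knowledge lowers the degree exponent of the Barab\'asi-Albert scale-free network model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Preferential attachment is often expected to give the same large-scale structure whether newcomers see the whole network or only part of it. We test this in the model of G\'omez-Garde\~nes and Moreno, where a new node sees only the nodes whose affinity in $[0,1]$ is within $\mu$ of its own. Simulations suggested a degree exponent $\gamma\approx3$, and a later mean-field theory predicts $\gamma\to3$ as $\mu\to0$. We prove that $5/2\le\gamma<3$ for every $0<\mu<1$, and we find $\gamma$ exactly for $\mu\ge1/3$. As $\mu\to0$, it converges exponentially fast to a constant between $2.59$ and $2.76$. With at least two links per new node, the typical distance in a network of $N$ nodes is asymptotic to $4\ln\ln N/|\ln(\gamma-2)|$, which is of smaller order than with global knowledge.
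\end{abstract}

\maketitle

Many social, biological and technological systems form networks in which the fraction of nodes with $k$ links decays as a power law, $P_k\sim k^{-\gamma}$ \cite{review}. The value $\gamma=3$ separates two kinds of behavior. Above it the degrees have finite variance. Below it the hubs dominate, and distances in a network of $N$ nodes can grow as slowly as $\ln\ln N$ \cite{cohen}.

The Barab\'asi-Albert (BA) model \cite{ba}, which combines growth with preferential attachment (PA), lies on this borderline. It has $\gamma=3$ \cite{brst} and, with at least two links per new node, distances of order $\ln N/\ln\ln N$ \cite{br}. Its newcomers need to know the degree of every node. G\'omez-Garde\~nes and Moreno \cite{ggm} dropped this requirement by giving each node a random affinity and applying PA only within a tolerance $\mu$. Their simulations led them to conclude that the exponent stays near $3$, and that the path length changes little until $\mu$ is small enough for the network to fragment.

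Later work has qualified this picture. On homogeneous spaces, geometric versions of PA do have $\gamma=3$ \cite{ffv,jordan10}. On inhomogeneous spaces the position of a node acts as a fitness in the sense of Ref.~\cite{bb}, determined by a nonlinear integral equation \cite{fc,jordan13}. Jordan \cite{jordan13} proved this for finite spaces and for Lipschitz kernels bounded away from zero, which excludes a sharp window. Boundary effects on $\gamma$ were noted for a power-law kernel in Ref.~\cite{balister}. The work closest to ours is that of Santiago and Benito \cite{sb}, who studied the window model by simulation and by a mean-field theory in which the fitness is proportional to the length of the window. Their formula gives $\gamma=3-2(1-\mu)^2$ for $\mu\ge1/2$ and $\gamma=3-\mu$ for $\mu\le1/2$, so that the BA exponent would return as $\mu\to0$.

In this paper we treat the model of Ref.~\cite{ggm} without approximation. We turn its integral equation into chains of ordinary differential equations, solve them for $\mu\ge1/3$, and control them for all smaller $\mu$ by a maximum principle. The mean-field value proves to be exact at $\mu=1/2$, but its limit as $\mu\to0$ is wrong. A boundary layer fixes the tail of $P_k$ however narrow the window is, and it also changes the order of magnitude of the distances.

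The network is built as follows: {\it i)} Start from a finite seed whose nodes have affinities in $[0,1]$. {\it ii)} Add nodes one at a time, labeled in order of arrival, with independent affinities $a_j$ uniform in $[0,1]$. {\it iii)} For the newcomer $j$, let $A$ be the set of earlier nodes with $|a_i-a_j|\le\mu$. {\it iv)} Link $j$ to $m$ distinct nodes, picked successively with probabilities
\begin{equation}
\Pi_i=\frac{k_i}{\sum_{s\in A'}k_s},\qquad i\in A',
\label{rule}
\end{equation}
where $A'$ consists of the members of $A$ not yet picked. {\it v)} If $A$ has fewer than $m$ nodes of positive degree, link $j$ instead to any $\min(m,|A|)$ members of $A$.

We fix $0<\mu<1$ and measure affinities in units of $\mu$. Node $i$ then sits at $x_i=a_i/\mu$ in $I=[0,\ell]$, where $\ell=1/\mu$. Put $W(x)=I\cap[x-1,x+1]$ and $(Kf)(x)=\int_{W(x)}f$. The operator $K$ is symmetric. Integrals without limits are over $I$, and $c,C$ denote positive constants that may change from line to line. The self-consistency equations of Refs.~\cite{fc,jordan13} take the form
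\begin{equation}
\nu=\frac1{1-\phi},\qquad D=K\nu,\qquad \phi=K(1/D).
\label{sys}
\end{equation}
Here $\nu$ is the density of degree, $D$ is the degree visible from a point, and $\phi$ is the growth exponent of a node. We also write $u=1-\phi$, $g=1/D$ and $\beta=\max\phi$.

Our results on the degree distribution are the following.

{\it (a)} Equation (\ref{sys}) has a unique continuous solution with $0<\phi<1$. Almost surely, the fraction of nodes of degree $k\ge m$ tends to
\begin{equation}
P_k=\frac1\ell\int\frac{\Gamma(m+1/\phi)\,\Gamma(k)}{\phi\,\Gamma(m)\,\Gamma(k+1+1/\phi)}\,dx .
\label{pk}
\end{equation}

{\it (b)} Let $\gamma=1+1/\beta$. As $k\to\infty$, $P_k\sim Ck^{-\gamma}$ if $\mu>1/2$, and $P_k\sim Ck^{-\gamma}/\ln k$ if $\mu\le1/2$. In the second case $\phi$ is maximal only at the affinities $\mu$ and $1-\mu$.

{\it (c)} For $1/2\le\mu<1$,
\begin{equation}
\gamma=1+\frac{6}{5-2\sqrt{1-3(1-\mu)^2}} .
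\label{closed}
\end{equation}
For $1/3\le\mu<1/2$,
\begin{equation}
\frac1{\gamma-2}=\frac{p+1}{r}+\frac{q-q^{-1}}2-2,
\label{alg1}
\end{equation}
where $(p,q,r)$ is the unique solution with $p,q>1$ and $r>0$ of
\begin{equation}
q\,h(p)=r^2h(q),\qquad (\ell-2)(1-r^2)=2(3-\ell)h(p),\qquad r+\frac rq=1+\frac{p-p^{-1}}2,
\label{alg2}
\end{equation}
and $h(z)=(z-1)(z^2+4z+1)/(6z)$.

{\it (d)} For every $0<\mu<1$ we have $5/2\le\gamma<3$, and $\gamma=5/2$ only at $\mu=1/2$. Moreover,
\begin{equation}
2.59<\gamma<2.76\qquad\text{for all }\mu\le1/3 .
\label{bounds}
\end{equation}

{\it (e)} There is a number $\gamma_0$ such that $|\gamma-\gamma_0|\le Ce^{-c/\mu}$, with absolute constants $c,C$.

We begin the proof of {\it (a)} with existence. Replace the first equation in (\ref{sys}) by $\nu=1/\max(1-\phi,\varepsilon)$, where $0<\varepsilon<1$. If $0\le\phi\le2$, then $\nu\ge1$ and $0<g\le1$, so $Kg$ takes values in $[0,2]$ and has Lipschitz constant at most $1$. Schauder's theorem gives a fixed point. It satisfies $\int\nu\phi=\int gK\nu=\ell$ and $\nu(1-\phi)\le1$, whence $\int\nu\le2\ell$. If $1-\phi(x_0)\le\varepsilon$ at some point, then $\nu(x)\ge1/(\varepsilon+|x-x_0|)$, and so $2\ell\ge\ln[1+1/(2\varepsilon)]$. This fails for small $\varepsilon$. The fixed point therefore solves Eq.~(\ref{sys}), and $\int\nu=2\ell$.

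For two solutions, with differences denoted by $\delta$, we have $K\delta g=\delta\nu/(\nu_1\nu_2)$ and $K\delta\nu=-\delta g/(g_1g_2)$. Hence
\begin{equation}
\frac{(\delta\nu)^2}{\nu_1\nu_2}+\frac{(\delta g)^2}{g_1g_2}=\delta\nu\,K\delta g-\delta g\,K\delta\nu .
\label{energy}
\end{equation}
The right side integrates to zero. The solution is thus unique, and in particular it is symmetric under $x\mapsto\ell-x$.

We next show that the random network follows this solution. Cut $I$ into equal cells of length at most $1/2$. Every window contains a cell, and once a cell holds $m$ nodes, all later arrivals in it receive $m$ links. So, almost surely, for all large $n$ every window contains at least $cn+m$ nodes of positive degree at time $n$, with $c$ deterministic. We call such times regular. Rule {\it v)} is used only finitely often, and the number of components stays bounded.

To realize Eq.~(\ref{rule}) we use exponential clocks, in the manner of Athreya and Karlin \cite{ak}. Give node $i$ independent exponential variables $\xi_{i,k}$ of mean one. After reaching degree $k$, it rings when its clock has run for a further time $\xi_{i,k}/k$. To make a pick, run the clocks of $A'$ until one rings, and then stop them all. By lack of memory this gives Eq.~(\ref{rule}). Let $\sigma_j$ be the total duration of the picks of node $j$, and put
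\[
\Theta_n(x)=\sum_{j\le n}\sigma_j\mathbf 1\{|x-x_j|\le1\}.
\]
For all but finitely many $i$,
\begin{equation}
k_i(n)=Y_i\big(\Theta_n(x_i)-\Theta_i(x_i)-R_i(n)\big).
\label{yule}
\end{equation}
Here $Y_i$ is the Yule process built from the $\xi_{i,k}$. It starts at $m$, jumps from $k$ to $k+1$ at rate $k$, and has mean $me^t$. The lost time $R_i(n)\ge0$ is at most the sum of $\sigma_j$ over the steps $j\le n$ at which $i$ was picked.

At a regular time $n$ each pick has total rate at least $cn$. Given the past and $x_{n+1}$, the variable $n\sigma_{n+1}$ therefore has a uniform exponential tail, and almost surely $\sigma_n=O(\ln n/n)$. Define
\[
\nu_n=\frac{\ell}{mn}\sum_{i\le n}k_i(n)\delta_{x_i},\qquad D_n(y)=\nu_n(W(y)),\qquad g_n(y)=\frac n\ell\,\mathbb E[\sigma_{n+1}\mid\text{past},\,x_{n+1}=y],
\]
and $\phi_n=Kg_n$. The mass of $\nu_n$ tends to $2\ell$. Since earlier picks remove at most $mk_{\max}$ from the total rate,
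\begin{equation}
\frac1{D_n}\le g_n\le\min\Big\{C,\ \frac{1+Ck_{\max}(n)/n}{D_n}\Big\}.
\label{gn}
\end{equation}
Almost surely, uniformly in $x$ and $n\ge i$,
\begin{equation}
\Theta_n(x)-\Theta_i(x)=\sum_{j=i}^{n-1}\frac{\phi_j(x)}j+O(i^{-1/4}).
\label{mart}
\end{equation}
To see this, sum $\sigma_{j+1}\mathbf 1\{x_{j+1}\le z\}$, minus its conditional mean, over regular times $j\in[M,2M)$. This is a martingale with variance $O(1/M)$. By Doob's inequality its modulus ever exceeds $M^{-1/4}$ with probability $O(M^{-1/2})$. Take a union bound over a grid of values of $z$ with mesh $M^{-1/4}$, and apply the Borel-Cantelli lemma along powers of two. Between grid points, use that the sum is monotone in $z$ and that its compensator is Lipschitz. A window is the difference of two half-lines, so Eq.~(\ref{mart}) follows.

Now fix a realization and any sequence $N_j\to\infty$, and write $n(t)=\lfloor N_je^t\rfloor$. By Eqs.~(\ref{gn}) and (\ref{mart}) and the Arzel\`a-Ascoli theorem, along a subsequence $\Theta_{n(t)}(x)-\Theta_{n(0)}(x)$ converges locally uniformly on $\mathbb R\times I$. The limit $\theta_t(x)$ is continuous, and it is nondecreasing and uniformly Lipschitz in $t$. Put
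\[
f_t(x)=\int_{-\infty}^te^{s-t}\,e^{\theta_t(x)-\theta_s(x)}\,ds\ \ge1 .
\]
The empirical law of $(i/n,x_i,(\xi_{i,k})_k)$, $i\le n$, converges weakly to the product law almost surely. This holds for all test functions at once, so it applies also to those depending on $\theta$. Apply it to Eq.~(\ref{yule}), keeping only $i\ge\varepsilon n$ and truncating degrees at a fixed level, below which $R_i=o(1)$. Removing the two cutoffs by monotone convergence gives
\begin{equation}
\liminf_j\int\psi\,d\nu_{n(t)}\ge\int\psi f_t\qquad\text{for all continuous }\psi\ge0 .
\label{lln}
\end{equation}
In particular $\int f_t\le2\ell$.

We identify $f_t$ through the relative entropy $H(t)=\int\nu\ln(\nu/f_t)$. It satisfies $0\le H\le\int\nu\ln\nu$, and it vanishes only if $f_t=\nu$ almost everywhere. By Eq.~(\ref{gn}) and $z+1/z\ge2$,
\[
\int\nu\phi_n\ge\int\frac D{D_n}\ge2\ell-\int\frac{D_n}D=2\ell-\int\phi\,d\nu_n=\int u\,d\nu_n+o(1).
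\]
Equation (\ref{mart}), Fatou's lemma and Eq.~(\ref{lln}) with $\psi=u-(1-\beta)$ now give, for almost every $t$,
\[
\int\nu\,\partial_t\theta_t\ge\int\frac{f_t}\nu+(1-\beta)\Big(2\ell-\int f_t\Big).
\]
Since $\partial_t\ln f_t=1/f_t-1+\partial_t\theta_t$ and $(1-\beta)\nu\le1$, the Lipschitz function $H$ obeys
\[
-H'\ge\int\Big(\frac\nu{f_t}+\frac{f_t}\nu-2\Big)+(1-\beta)\Big(2\ell-\int f_t\Big)\ge(1-\beta)\int\nu\Big(\frac\nu{f_t}-1\Big)\ge(1-\beta)H .
\]
A bounded nonnegative function on the whole real line with this property is zero. So $f_t=\nu$. As the total masses agree and $N_j$ was arbitrary, Eq.~(\ref{lln}) shows that $\nu_n$ converges weakly to $\nu\,dx$.

This limit has no atoms. Hence $k_{\max}=o(n)$, and $D_n\to D$ and $\phi_n\to\phi$ uniformly. Equation (\ref{mart}) becomes
\begin{equation}
\Theta_n(x)-\Theta_i(x)=[\phi(x)+o(1)]\ln(n/i)+o(1)\qquad(i\to\infty),
\label{clock}
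\end{equation}
uniformly in $x$ and $n\ge i$. By the same law of large numbers, the limiting degree at $x$ is that of a Yule process stopped at an independent exponential time of mean $\phi(x)$. It equals $k$ with probability $(1+k\phi)^{-1}\prod_{j=m}^{k-1}j\phi/(1+j\phi)$, which is the integrand of Eq.~(\ref{pk}). This proves {\it (a)}.

We turn to the solution of Eq.~(\ref{sys}). With $\nu$ and $g$ set to zero outside $I$, differentiation gives
\begin{equation}
u'(x)=g(x-1)-g(x+1),\qquad D'(x)=\nu(x+1)-\nu(x-1),
\label{ode}
\end{equation}
except at $x=1$ and $x=\ell-1$. These equations couple the values $u(t),D(t+1),u(t+2),\dots$ in one finite chain, and $D(t),u(t+1),D(t+2),\dots$ in another. From now on, $u_j=u(j)$ and $D_j=D(j)$ for $j=0,1,2$.

Suppose first that $\ell\le2$. On $[\ell-1,1]$ the window is all of $I$, so $D=2\ell$ and $u=u_1$ there. For $0<t<\ell-1$ the chain has two members,
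\begin{equation}
u'(t)=-1/D(t+1),\qquad D'(t+1)=-1/u(t).
\label{two}
\end{equation}
Thus $u$ decreases strictly to its central plateau, and $\beta=1-u_1$. The ratio $D(t+1)/u(t)$ is constant, equal to $2\ell/u_0$, and the product $D(t+1)u(t)$ has derivative $-2$. It follows that
\[
u_0^2-u_1^2=(1-\mu)u_0 .
\]
By symmetry, $1-u_1=\int g=2(u_0-u_1)+\mu-1/2$. Eliminating $u_0$ leaves
\[
3u_1^2-u_1+(1-\mu)^2-\tfrac14=0 .
\]
The only positive root is $u_1=[1+2\sqrt{1-3(1-\mu)^2}]/6$, which proves Eq.~(\ref{closed}).

For $\ell>2$ we must first locate the maximum of $\phi$. On $(0,1)$ we have $\phi'(x)=g(x+1)\ge c$. On $(1,\ell-1)$ the function $\phi$ is $C^1$ and piecewise $C^2$, with
\begin{equation}
\phi''(x)=g(x+1)^2[\nu(x)-\nu(x+2)]+g(x-1)^2[\nu(x)-\nu(x-2)].
\label{second}
\end{equation}
Suppose that the maximum is attained at some $x_*\in(1,\ell-1)$. Moving left in steps of two if necessary, we may assume that $x_*-2$ is not a maximizer in this open interval. Then $\nu_{\max}-\nu(x-2)\ge c(x_*-x)$ for $x$ slightly below $x_*$. Indeed, either $x_*-2$ is not a maximizer at all, or it equals $1$, where the left slope is positive. On the other hand, $\phi'(x_*)=0$ gives $\nu_{\max}-\nu(x)=O((x_*-x)^2)$. By Eq.~(\ref{second}), $\phi''>0$ just to the left of $x_*$, and therefore $\phi>\phi(x_*)$ there. This is a contradiction.

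The maximum is thus attained only at $1$ and $\ell-1$, and again $\beta=1-u_1$. Equation (\ref{second}) also gives $\phi''(1^+)>0$, which forces $\phi'(1^+)<0$. So for $\ell\ge2$ each maximum is a corner with nonzero slopes, while for $\ell<2$ the maximum is a plateau. The integrand of Eq.~(\ref{pk}) is uniformly asymptotic to a positive continuous function times $k^{-1-1/\phi(x)}$. Laplace's method now proves {\it (b)}.

Now let $2<\ell\le3$. For $0\le t\le\ell-2$ both chains have three members, and Eq.~(\ref{ode}) shows that
\[
u(t)+u(t+2),\qquad\frac{D(t+1)}{u(t)u(t+2)},\qquad D(t)+D(t+2),\qquad\frac{u(t+1)}{D(t)D(t+2)}
\]
are constant. By symmetry, on this interval $u(t)$ falls from $u_0$ to $u_2$ and $D(t)$ rises from $D_0$ to $D_2$. Put $p=u_0/u_2$ and $q=D_2/D_0$. Integrating $dt=-D(t+1)\,du(t)=u(t+1)\,dD(t)$ with the help of the four constants gives
\[
\ell-2=D_1u_2\,h(p)=u_1D_0\,h(q).
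\]
For $\ell-2<t<1$, Eq.~(\ref{two}) holds. It gives $u_1/u_2=D_2/D_1=:r$ and $D_1u_2(1-r^2)=2(3-\ell)$. The first two equations in (\ref{alg2}) follow. With the same substitutions, Eq.~(\ref{sys}) at $x=0$ reads
\[
D_0=\int_0^1\nu=D_1\frac{p-p^{-1}}2+D_1-D_2,\qquad 1-u_0=\int_0^1g=u_1\frac{q-q^{-1}}2+u_2-u_1 .
\]
These are the third equation in (\ref{alg2}) and Eq.~(\ref{alg1}), because $1/(\gamma-2)=1/u_1-1$.

Conversely, a root of Eq.~(\ref{alg2}) with $p,q>1$ and $r>0$ has $r\le1$ and determines positive values $u_j,D_j$ through these relations. The chains then give continuous positive symmetric functions that satisfy Eq.~(\ref{ode}), and Eq.~(\ref{sys}) at $x=0$. They satisfy Eq.~(\ref{sys}) everywhere, so the root is unique. This completes {\it (c)}. At $\mu=1/3$, for example, $r=1$, $p\approx1.569$, $q\approx2.147$ and $\gamma\approx2.71$.

For longer chains we use inequalities in place of constants of motion. Let $\ell\ge2$, and normalize by $U=u/u_1\ge1$ and $V=u_1D=K(1/U)\le2$. The pair $(U,V)$ satisfies the same differential equations as $(u,D)$, and
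\[
\Lambda:=\frac1{\gamma-2}=\frac{\beta}{1-\beta}=\int_0^2\frac{dx}V .
\]
For $0\le t\le1$, the bound $V\le2$ gives $U(t)\ge(3-t)/2$. Hence
\[
V(t)\le2\ln\tfrac32+t,\qquad V(1+t)\le2\ln\tfrac{3-t}2+1+t .
\]
Using Jensen's inequality on $[1,2]$, we obtain
\[
\Lambda\ge\ln\Big(1+\frac1{2\ln(3/2)}\Big)+\frac1{6\ln(3/2)-1/2}>1.32 .
\]
So $\gamma<2.758$ for all $\mu\le1/2$.

For the opposite bound put $\kappa=U(0)$, $V_0=V(0)$, $V_1=V(1)$ and $\alpha=V(t+1)/U(t)$. As $t$ runs over $[0,1]$, $U=U(t)$ falls from $\kappa$ to $1$, with $dt=-\alpha U\,dU$. Therefore
\begin{equation}
\int_1^\kappa\alpha\,dU=V_0,\qquad\int_1^\kappa\alpha U\,dU=1,\qquad-\frac{d\ln\alpha}{dU}=\frac{1}{U(t+2)},
\label{alpha}
\end{equation}
where the last expression is read as zero if $t+2>\ell$. Thus $\alpha$ is nonincreasing in $U$, and $\alpha\ge V_1/\kappa$. We get
\begin{equation}
\frac{V_1}{V_0}\le\frac\kappa{\kappa-1},\qquad\frac2{V_1}\ge\kappa-\frac1\kappa,\qquad V_0\ge\frac2{1+\kappa},
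\label{three}
\end{equation}
the last by Chebyshev's integral inequality. In the other chain, Eq.~(\ref{ode}) shows that $U(t+1)/V(t)$ is nonincreasing in $t$. So $V'(t)=1/U(t+1)\ge V_0/V(t)$, and
\begin{equation}
V(t)^2\ge V_0^2+2V_0t\qquad(0\le t\le1).
\label{square}
\end{equation}
Consequently $V_1/V_0-V_0/V_1\ge2/V_1\ge\kappa-1/\kappa$. This gives $\kappa\le V_1/V_0\le\kappa/(\kappa-1)$, and hence $\kappa\le2$. The inequality is strict if $\ell>2$, since $\alpha$ is then not constant. As $\int_1^2dx/V=\kappa-1$, Eqs.~(\ref{three}) and (\ref{square}) yield
\begin{equation}
\Lambda\le\sqrt{1+2/V_0}+\kappa-2\le\sqrt{2+\kappa}+\kappa-2\le\kappa\le2 .
\label{lam}
\end{equation}
Together with Eq.~(\ref{closed}), this proves $\gamma\ge5/2$, with equality only at $\mu=1/2$.

We can do better when $\ell\ge3$. On $[1,\ell-1]$ we have $U=1+\Lambda-K(1/V)\le\Lambda\le\kappa$, so $U\le\kappa$ on all of $I$. Equation (\ref{alpha}) then gives $\alpha\ge(V_1/\kappa)e^{1-U/\kappa}$. Also $V_1\ge2\sqrt{2+\kappa}/(1+\kappa)$, by Eqs.~(\ref{three}) and (\ref{square}). Inserting both into $\int_1^\kappa\alpha U\,dU=1$, we find
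\[
2\sqrt{2+\kappa}\,\Big(e^{1-1/\kappa}-\frac{2\kappa}{1+\kappa}\Big)\le1 .
\]
The left side increases on $[1,2]$ and exceeds $1.005$ at $\kappa=1.74$. So $\kappa<1.74$, and Eq.~(\ref{lam}) gives $\Lambda<1.674$, that is, $\gamma>2.597$. This completes {\it (d)}.

The limit $\mu\to0$ follows from an energy argument of Saint-Venant type \cite{toupin}. For all $\ell\ge2$ we now know that $1\le\nu\le3$ and $1/6\le g\le1$. Compare the solutions for two lengths $\ell<\ell'$, and let $E(z)$ be the integral of the left side of Eq.~(\ref{energy}) over $[0,z]$. That identity holds for $x\le\ell-1$, where the two windows coincide. When its right side is integrated over $[0,z]$, with $1\le z\le\ell-1$, all pairs of points cancel except those on opposite sides of $z$. The Cauchy-Schwarz inequality gives
\[
E(z-1)\le E(z)\le C\,[E(z+1)-E(z-1)]
\]
with an absolute constant $C$. Thus $E(z-1)\le\frac{C}{1+C}E(z+1)$. Iterating from $E(\ell)=O(\ell)$, we obtain $E(2)=O(e^{-c\ell})$. Since $\beta=\int_0^2g$, the two values of $\beta$ differ by $O(\sqrt{E(2)})$, uniformly in $\ell'$. This proves {\it (e)}.

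The same comparison, made on intervals centered at $x$ against the constant bulk solution $\nu=2$, $g=1/4$, gives $|\phi(x)-1/2|\le Ce^{-c\min(x,\ell-x)}$. For fixed $k$, therefore,
\[
P_k=\frac{2m(m+1)}{k(k+1)(k+2)}+O(\mu).
\]
At small $\mu$ the body of the distribution is close to the BA law, in agreement with Ref.~\cite{ggm}, although the tail is heavier. The limits $k\to\infty$ and $\mu\to0$ do not commute.

We now consider path lengths. Let $m\ge2$, and let $L_N$ be the distance between two nodes chosen independently and uniformly at time $N$. We show that for every fixed $0<\mu<1$,
\begin{equation}
\frac{L_N}{\ln\ln N}\longrightarrow\frac4{\ln[\beta/(1-\beta)]}=\frac4{|\ln(\gamma-2)|}\qquad\text{in probability.}
\label{dist}
\end{equation}
Recall from {\it (d)} that $1/2<\beta\le2/3$.

For the lower bound we use Theorem 1 of Dereich, M\"onch and M\"orters \cite{dmm}, which states the following. Let $1/2<b<1$, and suppose that there is a constant $C$ such that, for all $N$, every self-avoiding path on $\{1,\dots,N\}$ is present with probability at most
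\begin{equation}
\prod_{\text{links }i<j\text{ of the path}}C\,i^{-b}j^{b-1}.
\label{path}
\end{equation}
Then $L_N\ge4\ln\ln N/\ln[b/(1-b)]+O(1)$ with high probability.

To verify this hypothesis, fix $b\in(\beta,1)$. Let $G_n$ be the event that every time $j\in[n_1,n]$ is regular and has $\phi_j\le b$. The probability of $G_\infty$ tends to one as $n_1\to\infty$. On $G_n$, node $n+1$ picks a given node $i$ with conditional probability at most $k_i\phi_n(x_i)/n\le bk_i/n$. It picks all nodes of a given set with probability at most $\prod_i(Ck_i/n)$.

Fix a path with $s$ links. For $i\le n$, let $e_i\in\{0,1,2\}$ count its links from $i$ to labels above $n$, and put $e(n)=\sum_ie_i\le\min(s,2n)$. Define
\[
Z_n=\mathbf 1_{G_n}\,\mathbf 1\{\text{all links of the path within }\{1,\dots,n\}\text{ are present}\}\prod_{i\le n}k_i(n)^{(e_i)},
\]
where $k^{(0)}=1$, $k^{(1)}=k$ and $k^{(2)}=k(k+1)$. If $n+1$ is not on the path, picking $i$ multiplies the product by $1+e_i/k_i$. Expanding over the at most $m$ picks gives
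\[
\mathbb E[Z_{n+1}\mid\text{past}]\le Z_n\,[1+b\,e(n)/n+Ce(n)^2/n^2].
\]
If $n+1$ is on the path, with $v$ path links to earlier nodes, the bound is $Cn^{-v}Z_n$ instead. Here we use $k\,(k+1)^{(e-1)}=k^{(e)}$ for the required picks. Each other pick contributes a factor at most $3$, and the new node a factor at most $m(m+1)$.

Finally, $Z_{n_1}\le C^s$ and $\sum_ne(n)^2/n^2\le5s$, and a link $i<j$ contributes at most $1+\ln(j/i)$ to $\sum_ne(n)/n$. Multiplying these estimates proves the bound (\ref{path}) for the network conditioned on $G_\infty$, with $C$ depending on $n_1$. Letting $n_1\to\infty$ and $b\downarrow\beta$ gives the lower bound in Eq.~(\ref{dist}).

For the upper bound we join hubs through young nodes, an idea taken from Ref.~\cite{dhh}. Fix $1/2<b'<b<\beta$ and $1<\lambda<b/(1-b)$. Choose the cells so small that $\min_J\phi>b$ on one of them, $J$. Let $B(z)$ be the set of nodes in $J$ with degree at least $z$ at time $n$, and let $w(S)$ denote the total degree of a set $S$. We claim that almost surely, for all large $n$,
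\begin{equation}
w(B(z))\ge c\,n\,z^{1-1/b}\qquad(1\le z\le n^{b'}).
\label{supply}
\end{equation}

Indeed, $\sup_tY_i(t)e^{-t}$ has a finite second moment, so it is at most $i^{1/2}$ for all large $i$. Equations (\ref{yule}) and (\ref{clock}) then give $k_{\max}(n)=O(n^{3/4})$. The finitely many early nodes obey this bound too, since each of them eventually follows a Yule process or stays isolated. Summing $\sigma_j=O(\ln j/j)$ over the picks of $i$ in dyadic blocks, we get $\sup_nR_i(n)\to0$ as $i\to\infty$. Now choose $\eta\in(0,1)$ such that $\inf_tY_i(t)e^{-t}\ge\eta$ has positive probability. Every node of $J$ with this property and with $i$ large has $k_i(n)\ge(\eta/2)(n/i)^b$. Counting these nodes up to the label $n[\eta/(2z)]^{1/b}$, which tends to infinity, proves Eq.~(\ref{supply}).

Take $n=\lfloor(1-\varepsilon)N\rfloor$. A newcomer sees the whole of its own cell and of the adjacent ones. Let $S$ and $S'$ be disjoint sets in one cell. At each remaining step, the conditional probability that the newcomer falls in a prescribed adjacent cell and links to $S$ is at least $cw(S)/N$. The probability that it links to both $S$ and $S'$ is at least $cw(S)w(S')/N^2$. We divide the remaining steps into three equal periods. The constants below may depend on $\varepsilon$.

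With probability at least $1-2\varepsilon-o(1)$, both chosen nodes are present at time $n$. Consider either of them. The number of components is bounded, so for any fixed $M$ its component has at least $M$ nodes with high probability. It then has $M$ nodes within distance $M$, and at least $cM$ of these lie in one cell. Split the first period into as many equal blocks as there are cells. By comparison with a binomial variable, during one block a set $S$ of nonisolated nodes in one cell gains $c|S|$ neighbors in the next cell towards $J$, except with probability $e^{-c|S|}$. Given $z_0$, we may thus choose $M$ so that, with probability at least $1-\varepsilon$, some set $S_0$ in $J$ with $w(S_0)\ge z_0$ lies within bounded distance of the chosen node.

For the second period put $z_j=\min(z_0^{\lambda^j},n^{b'})$. This sequence first reaches $n^{b'}$ at an index $j_*\le\ln\ln N/\ln\lambda+O(1)$. Allot a block of $\lfloor cN/j^2\rfloor$ steps to stage $j$. If $S_{j-1}$ meets $B(z_j)$, let $S_j$ consist of a common node. Otherwise, wait for a newcomer that links to both sets, and let $S_j$ consist of a neighbor of it in $B(z_j)$. By Eq.~(\ref{supply}), stage $j$ fails with probability at most
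\[
\exp\big(-c\,z_{j-1}z_j^{1-1/b}/j^2\big)\le\exp\big(-c\,z_{j-1}^{\,1-\lambda(1-b)/b}/j^2\big).
\]
The last power of $z_{j-1}$ is positive, so the sum over $j\le j_*$ is below $\varepsilon$ if $z_0$ is large.

Each chosen node is then within distance $2j_*+O(1)$ of a node in $J$ of degree at least $n^{b'}$. If these two hubs differ, they acquire a common neighbor in the third period, except with probability $\exp(-cN^{2b'-1})$. Hence $L_N\le4j_*+O(1)$ with probability $1-O(\varepsilon)$. Letting $\varepsilon\to0$, $\lambda\uparrow b/(1-b)$ and $b\uparrow\beta$ proves Eq.~(\ref{dist}).

In summary, restricting PA to an affinity window on an interval changes both global properties of the BA model that appeared robust in Ref.~\cite{ggm}. The exponent is below $3$ for every $\mu<1$, has its minimum $5/2$ at $\mu=1/2$, and stays below $2.76$ as the window shrinks further. Typical distances are doubly logarithmic. In particular, for $m\ge2$ and any fixed $\mu$, two random nodes are connected with probability tending to one, so the fragmentation seen at small $\mu$ does not persist on a macroscopic scale as $N\to\infty$. The change of exponent is caused by the ends of the interval. Newcomers there have fewer candidates, and for $\mu\le1/2$ the nodes at distance exactly $\mu$ from an end gain the most from this.

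Some questions remain open. For $\mu<1/3$ we have characterized and bounded $\gamma$, but we have no closed form for it or for $\gamma_0$. Our results on the network also take $N\to\infty$ at fixed $\mu$. A path between affinities $a$ and $a'$ needs at least $|a-a'|/\mu$ links, which can far exceed $\ln\ln N$ at practical sizes. It would be interesting to describe this crossover when $\mu$ decreases with $N$.

\end{document}
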